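\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}\newtheorem{exa}[thm]{Example}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\Pi^{\mathrm{fl}}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A phase transition for tropical refined invariants of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical refined invariant $G_d(g)$ is a Laurent polynomial in $q$ whose value at $q=1$ counts plane curves of degree $d$ and genus $g$. For fixed $g$ and large $d$, this value and the coefficients of bounded codegree are understood. We describe the coefficients that lie in between.

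We prove that $G_d(g)(e^{u/d})$ undergoes a third order phase transition at $u=2\pi$, and we compute its exponential growth for every real $u$. This gives the exponential order of the coefficient of $q^k$ in the whole range $k/d^2\to\xi$, $|\xi|<1/2$. The answer does not depend on $g$, and is expressed through a first order differential equation built from Kontsevich's numbers. We also find the limit shape of the coefficients at the scale $k\approx d$. In genus $0$ it is the logistic law.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
Block and Göttsche \cite{BG} counted tropical curves with a $q$-deformation of Mikhalkin's multiplicity, and Itenberg and Mikhalkin \cite{IM} showed that the result is an invariant. We denote by $G_d(g)$ this invariant for irreducible plane curves of degree $d$ and genus $g$, and by $G_d(g)_k$ its coefficient of $q^k$. It is symmetric, has non-negative coefficients, and has degree $\frac{(d-1)(d-2)}2-g$. The number $N_{g,d}=G_d(g)(1)$ counts complex curves through $3d-1+g$ generic points.

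Fix $g$. Brugallé and Jaramillo Puentes \cite{BJP} proved that a coefficient of fixed codegree is eventually polynomial in $d$, although the sum $N_{g,d}$ of all coefficients grows factorially. Our goal is to determine how this sum is distributed among the coefficients. Put
\[
\varphi(x)=\sum_{d\ge1}\frac{N_{0,d}}{(3d-1)!}e^{dx},\qquad D=27+2\varphi'-3\varphi''.
\]
By \cite{DFI,TW,Zi}, the series $\varphi$ has a finite abscissa of convergence $x_0$, the function $D$ is positive on $(-\infty,x_0)$ and vanishes at $x_0$, and $\varphi'''\sim\gamma(x_0-x)^{-1/2}$ for some $\gamma>0$. We will see that the equation
\begin{equation}\label{eq:y}
y'=-3-\varphi'''-\frac Dy
\end{equation}
has a unique positive solution on $(-\infty,x_0)$ that tends to $0$ at $x_0$. We set
\[
u_*(x)=2\pi\exp\int_x^{x_0}\frac3y,\qquad A(x)=\int_x^{x_0}u_*.
\]
The function $u_*$ decreases from $+\infty$ to $2\pi$.

\begin{thm}\label{thm:main}
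For any $g\ge0$ and $u\in\R$, the limit
\[
\Lambda(u)=\lim_{d\to\infty}\frac1d\log\frac{G_d(g)(e^{u/d})}{N_{g,d}}
\]
exists and does not depend on $g$. It vanishes for $|u|\le2\pi$, and
\[
\Lambda(\pm u_*(x))=x_0-x-\frac{A(x)}{u_*(x)}\qquad\text{for }x<x_0.
\]
The function $\Lambda$ is of class $C^2$, is analytic away from $\pm2\pi$, and satisfies $\Lambda(u)\sim\frac{\gamma^2}{216\pi^3}(u-2\pi)^3$ as $u$ decreases to $2\pi$.
\end{thm}

\begin{thm}\label{thm:coef}
The map $A/u_*^2$ is a bijection from $(-\infty,x_0)$ to $(0,\frac12)$. Define a function $I$ on $(-\frac12,\frac12)$ by $I(0)=0$ and
\[
I\left(\pm\frac{A(x)}{u_*(x)^2}\right)=\frac{2A(x)}{u_*(x)}+x-x_0 .
\]
For any $g\ge0$, if $d\to\infty$ and $k/d^2\to\xi\in(-\frac12,\frac12)$, then
\[
G_d(g)_k=N_{g,d}\,e^{-dI(\xi)+o(d)}.
\]
\end{thm}

The coefficients studied in \cite{BJP} sit at the endpoints $\xi=\pm\frac12$. Near $\xi=0$ we obtain a finer statement, in which the genus becomes visible. Let $Q_u(s)=u^{-2}\left(1-\frac{us}2\cot\frac{us}2\right)$. Denoting by $*$ the convolution in $s\in(0,1]$, define functions $Z_g(s;u)$ by
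\begin{equation}\label{eq:Z}
Z_0=\frac{s^{-3/2}}{\sqrt\pi},\qquad
Z_g=\frac1{\sqrt{\pi s}}*\Big(\frac12Q_uZ_{g-1}+\frac14\sum_{i=1}^{g-1}Z_i*Z_{g-i}\Big).
\end{equation}

\begin{thm}\label{thm:bulk}
Fix $g\ge0$. As $d\to\infty$, the probability measure giving mass $G_d(g)_k/N_{g,d}$ to the point $k/d$ converges, together with all its moments, to the measure with moment generating function
\[
M_g(u)=\frac{u/2}{\sin(u/2)}\cdot\frac{Z_g(1;u)}{Z_g(1;0)},\qquad|u|<2\pi.
\]
This measure has a continuous density $\varrho_g$. If $k/d\to z\ne0$, then $G_d(g)_k=(\varrho_g(z)+o(1))N_{g,d}/d$.
\end{thm}

\subsection{Connection to complex enumerative geometry}
Two asymptotic regimes have been studied for fixed genus. The first is that of bounded codegree. The polynomials of \cite{BJP} were computed by Mével \cite{Me} in genus $0$ and by Blomme and Mével \cite{BlM} in genus $1$. The second is $q=1$. Di Francesco and Itzykson \cite{DFI} conjectured that $N_{g,d}/(3d-1+g)!$ is equivalent to a multiple of $e^{-dx_0}d^{(5g-7)/2}$. This was established for $g\le1$ by Tian and Wei \cite{TW}, see also Zinger \cite{Zi}, and in every genus by Guo, Tian and Xu \cite{GTX}. To our knowledge, no asymptotic formula was available for the coefficients between these two regimes.

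Following Bousseau \cite{Bou}, the expansion of $G_d(g)$ at $q=1$ is given by Gromov--Witten invariants with a class $\lambda_h$. Theorem \ref{thm:bulk} concerns these invariants for fixed $h$, and its proof extends to them the singularity analysis carried out in \cite{GTX} for $h=0$. Theorem \ref{thm:main} involves $h$ proportional to $d$, and needs a different method. The function $A$ turns out to be a critical value of a period of the mirror curve of $\CP^2$, deformed by the big quantum cohomology. The order of the transition recalls the Douglas--Kazakov transition \cite{DK}. We only treat $\CP^2$ here.

\subsection{Some explicit computations}

\begin{exa}
In genus $0$, Theorem \ref{thm:bulk} gives the logistic law:
\[
G_d(0)_k\sim\frac{\pi N_{0,d}}{2d\cosh^2(\pi z)}\qquad\text{when }k/d\to z\ne0 .
\]
Its variance is $1/12$. For comparison, the coefficients $1,10,1$ of $G_3(0)$ and $1,13,94,404,94,13,1$ of $G_4(0)$ have variance $\frac{(d-1)(d-2)}{12}$. The logistic tail $e^{-2\pi|z|}$ agrees with Theorem \ref{thm:coef}, since $I(\xi)\sim2\pi|\xi|$ at $0$.
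\end{exa}

\begin{exa}
In genus $1$ one finds
\[
M_1(u)=\frac{u/2}{\sin(u/2)}\cdot\frac{24}\pi\int_0^1\frac{Q_u(s)\,ds}{s^{3/2}\sqrt{1-s}},
\]
and the limit variance is $5/48$.
\end{exa}

\subsection{Method and outline of the paper}
We use the floor diagrams of Brugallé and Mikhalkin \cite{BM}. For $q=e^{u/d}$, only elevators of large weight feel the refinement. They form a thin skeleton, to which unrefined trees are attached. Beyond the transition, the dominant diagrams contain a long chain of elevators with weights of order $d$.

Section \ref{sec:floor} studies the generating series of the attached trees. They satisfy the dispersionless Toda equations, a classical counterpart of the Fock space formalism of \cite{BG2}, and they assemble into a version of Gross's perturbed superpotential \cite{Gr}. Section \ref{sec:period} computes a period of this superpotential. Sections \ref{sec:low} and \ref{sec:up} prove matching lower and upper bounds by exponential tilting, and conclude the proofs of Theorems \ref{thm:main} and \ref{thm:coef}. Theorem \ref{thm:bulk} is proved in Section \ref{sec:bulk}.

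\section{Floor diagrams}\label{sec:floor}

\subsection{Refined invariants via floor diagrams}
A \emph{floor diagram} of degree $d$ and genus $g$ is a connected acyclic oriented graph with first Betti number $g$. It has $d$ vertices, called \emph{floors}, bounded edges with positive integer weights, called \emph{elevators}, and $d$ incoming unbounded edges of weight $1$, called \emph{sources}. At each floor the incoming weight exceeds the outgoing weight by $1$. In particular all weights are at most $d$. A \emph{marking} is a total order on the $3d-1+g$ floors, elevators and sources that is compatible with the orientation. By \cite[Theorem 4.3]{BG2}, see also \cite[Section 2]{BJP},
\[
G_d(g)=\sum\prod_e[w_e]^2,\qquad[w]=\frac{q^{w/2}-q^{-w/2}}{q^{1/2}-q^{-1/2}},
\]
where the sum is over isomorphism classes of marked floor diagrams and $w_e$ is the weight of the elevator $e$.

\begin{lemma}\label{lem:mono}
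The coefficient $G_d(g)_k$ is a non-increasing function of $|k|$. For $d>g$ one has $G_{d+1}(g)\ge G_d(0)$ coefficientwise.
\end{lemma}
\begin{proof}
Each $\prod[w_e]^2$ is the character of a representation of $SO(3)$, which gives the first assertion. Given a marked diagram of genus $0$, make its first $g+1$ sources emanate from a new floor with $g+2$ new sources, and mark the new elements first. This injection preserves multiplicities.
\end{proof}

It is convenient to replace a marking by an assignment of \emph{times} in $[0,1]$ to the floors, elevators and sources, increasing along the orientation. A marked diagram with $n$ elements then has volume $1/n!$. Given $x\in\R$, the \emph{mass} of a family of timed diagrams is the integral of $e^{x\cdot\#\text{floors}}\prod w_e^2$. Its \emph{refined mass} is defined with $[w_e]$ instead of $w_e$, and is at least the mass when $q>0$. If times range over an interval of length $\sigma$, the total mass in genus $0$ is
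\[
\Phi(x,\sigma)=\sigma^{-1}\varphi(x+3\log\sigma).
\]

We will use two auxiliary pieces. The \emph{absorbing chain} of weight $w$ consists of $w$ floors without sources, reached successively by elevators of weights $w,\dots,1$. The \emph{supplying chain} consists of $w$ floors with two sources each, left successively by elevators of weights $1,\dots,w$. Confine all times of such a chain to an interval of length $\kappa$. Since $w!^2/(2w)!\ge4^{-w}$, its mass is at least $e^{-Cw}$, with $C$ depending only on $x$ and $\kappa$.

\subsection{Rooted diagrams}
A \emph{rooted diagram} is a timed diagram of genus $0$ with a distinguished floor, at which the condition on weights is dropped. Its \emph{excess} is the number of sources minus the number of floors. Let $a_k(s)$ be the mass of rooted diagrams of excess $k$ whose root has time $s$. For $(s,\theta)\in[0,1]\times\R$, put
\begin{align*}
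b&=x-\theta+se^\theta+\sum_{k>0}k^2e^{k\theta}\int_0^s(s-s')a_k(s')ds'+\sum_{k<0}k^2e^{k\theta}\int_s^1(s'-s)a_k(s')ds',\\
v&=e^\theta+\sum_{k>0}ke^{k\theta}\int_0^sa_k(s')ds'+\sum_{k<0}|k|e^{k\theta}\int_s^1a_k(s')ds',
\end{align*}
and $c=e^{b/2}$, $r=v+2c$. A branch of excess $k$ is joined to the root by an elevator of weight $|k|$, oriented according to the sign of $k$. So the exponential formula gives
\[
c^2=\sum_ka_k(s)e^{k\theta}.
\]
The functions $v,c,r$ take values in $(0,+\infty]$, are lower semicontinuous, and are convex in $(x,\theta)$. Moreover $r$ is strictly convex in $\theta$ where it is finite. We denote by $O_x$ the interior of $\{r<\infty\}$ in $[0,1]\times\R$.

\begin{lemma}\label{lem:basic}
The union of the sets $\{x\}\times O_x$, $x<x_0$, is open. On this set $b$ and $v$ are of class $C^1$, are analytic in $(x,\theta)$, and satisfy
\begin{equation}\label{eq:toda}
b_s=v_\theta,\qquad v_s=(c^2)_\theta,\qquad\text{hence}\qquad r_s=c\,r_\theta.
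\end{equation}
As $x\to-\infty$, uniformly in $s$ and in complex $\theta$ with $\Re\theta-x/3$ bounded,
\begin{equation}\label{eq:small}
v=e^\theta+O(e^{2x/3}),\qquad b=x-\theta+O(e^{x/3}).
\end{equation}
\end{lemma}
\begin{proof}
Fix $x'<x_0$, and $\kappa>0$ with $x'+3\log(1+2\kappa)<x_0$. Close a rooted diagram of excess $k\neq0$ with an absorbing chain in $[1,1+\kappa]$ or a supplying chain in $[-\kappa,0]$. As $\Phi(x',1+2\kappa)$ is finite, we get $\int_0^1a_k\le Ce^{C|k|}$ at $x'$.

The sums over $k>0$ increase with $s$ and $\theta$, and those over $k<0$ decrease. So all series converge geometrically and locally uniformly on $O_x$, and \eqref{eq:toda} follows by differentiating termwise. Their terms are log-convex in $x$. Interpolating with the bound at some $x'>x$ proves openness. Finally, a rooted diagram of excess $k$ has at least $\max(1,-k)$ floors. The bound at $x'$ therefore improves by a factor $e^{(x-x')\max(1,-k)}$ at $x<x'$, which gives \eqref{eq:small}.
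\end{proof}

\subsection{Level sets}
We say that $(x,\lambda)$ is \emph{admissible} if $x<x_0$ and there is a continuous function $\theta_0$ on $[0,1]$ whose graph lies in $O_x\cap\{r<\lambda\}$. This is an open condition, preserved when $\lambda$ increases. We then write
\[
\{\theta:\ r(s,\theta)\le\lambda\}=[\rho_-(s),\rho_+(s)].
\]
Since $v\ge e^\theta$ and $c\ge e^{(x-\theta)/2}$, the quantities $\theta$, $c$ and $1/c$ are bounded on these intervals, locally uniformly in $(x,\lambda)$. The functions $v$ and $c$ are continuous on each interval, being convex and lower semicontinuous. The endpoints may lie on the boundary of $O_x$, which is why the next lemma needs a proof.

\begin{lemma}\label{lem:rho}
The functions $\rho_\pm$ are $\frac\lambda2$-Lipschitz, and $\dot\rho_\pm\ge-c(s,\rho_\pm)$ almost everywhere.
\end{lemma}
\begin{proof}
We treat $\rho=\rho_+$. For $\rho_-$, reverse time and exchange the two signs of $k$.

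Let $\tilde a^N_k$ be the part of $a_k$ coming from diagrams with at most $N$ floors. Define $b^N,v^N,c^N,r^N$ by replacing $a_k$ with $\tilde a_k^N$ for $k>0$ only. These functions are $C^1$ for $\theta\ge\theta_0(s)$, and increase to $b,v,c,r$. The coefficients $a_k^N$ of $(c^N)^2$ satisfy $\tilde a^N_k\le a_k^N\le a_k$. Hence $v^N_s\le((c^N)^2)_\theta$. As $b^N_s=v^N_\theta$, we obtain $r^N_s\le c^Nr^N_\theta$.

Fix $s_0<1$ and $\eps>0$, and let $v_0,c_0$ be the values of $v,c$ at $(s_0,\rho(s_0))$. Follow the curve $\dot\theta=-c^N$ from this point. Along it $r^N\le v_0+2c_0\le\lambda$. Choose $N_0$ with $v^{N_0}>v_0-2\eps$ near the starting point. For $N\ge N_0$, the speed $c^N=(r^N-v^N)/2$ is at most $c_0+\eps$ during a time independent of $N$. By convexity $r^N\le\lambda$ between this curve and $\theta_0$. Letting $N\to\infty$, we get $\rho(s)\ge\rho(s_0)-(c_0+\eps)(s-s_0)$ for $s$ slightly larger than $s_0$. So the lower right Dini derivative of $\rho$ is everywhere at least $-c(s,\rho)\ge-\lambda/2$. Since $\rho$ is upper semicontinuous, $\rho(s)+\lambda s/2$ is non-decreasing.

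It remains to see that $\rho$ is non-increasing. Let $s<s'$ be close and let $\theta$ be slightly less than $\rho(s')$, so that $\theta>\theta_0$ on $[s,s']$. The segment $[s,s')\times\{\theta\}$ lies in $O_x$, since the sums over $k>0$ increase with time. Wherever $r\ge\lambda$ on it, convexity gives $r_\theta>0$, hence $r_s>0$. As $r(s',\theta)<\lambda$, we conclude that $r(s,\theta)<\lambda$.
\end{proof}

The region $\Omega=\{\rho_-(s)<\theta<\rho_+(s)\}$ is thus contained in $O_x$. Put $\rho^\eta_\pm=\rho_\pm\mp\eta$. By dominated convergence,
\begin{equation}\label{eq:err}
\int_0^1\max\big(0,-\dot\rho_\pm^\eta-c(s,\rho^\eta_\pm)\big)ds\longrightarrow0\qquad\text{as }\eta\to0 .
\end{equation}
Define functions $p>0$ and $H$ on $\Omega$ by
\[
v+2c\cosh\frac p2=\lambda,\qquad H=2c\sinh\frac p2=\sqrt{(\lambda-v)^2-4c^2}.
\]
For fixed $\lambda$ one has $H\,dp=-2dv-(\lambda-v)db$ and $H\,dH=-(\lambda-v)dv-2c^2db$. So \eqref{eq:toda} gives $p_s=H_\theta$, and $p\,d\theta+H\,ds$ has a primitive $S$ on $\Omega$. We set
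\[
\Pf(x,\lambda)=S(0,\rho_+(0))-S(1,\rho_-(1)).
\]
The sums over $k>0$ vanish at $s=0$, and those over $k<0$ vanish at $s=1$. Hence $\rho_+(0)$ and $\rho_-(1)$ are simple zeros of functions $\lambda-r$ that are analytic near them. It follows that $\Pf$ is analytic on the set of admissible pairs, and can be differentiated under the integral sign.

Along $\rho_\pm^\eta$ the derivative of $S$ is at least $p\,(c+\dot\rho^\eta_\pm)$. By \eqref{eq:err}, the function $S$ is non-decreasing along $\rho_\pm$, and so
\begin{equation}\label{eq:area}
\int_{\rho_-(s)}^{\rho_+(s)}p\,d\theta\ge\Pf(x,\lambda)\qquad\text{for all }s.
\end{equation}
Equality holds if $p$ vanishes along both curves $\rho_\pm$.

\section{Periods}\label{sec:period}

\subsection{Quantum cohomology of the plane}
We refer to \cite{Du} for Frobenius manifolds. The genus $0$ potential of $\CP^2$ is $\frac12(t^2\sigma+tx^2)+\Phi(x,\sigma)$, and the Euler field is $E=t\partial_t+3\partial_x-\sigma\partial_\sigma$. At $t=0$, $\sigma=1$, put
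\[
\ell=9+\varphi'',\qquad B=\Phi_{x\sigma}=3\varphi''-\varphi',\qquad R=\Phi_{\sigma\sigma}=9\varphi''-9\varphi'+2\varphi .
\]
Then $D=3\ell-2B$, and Kontsevich's equation reads
\begin{equation}\label{eq:wdvv}
D(\varphi'''+3)=\ell^2+3R .
\end{equation}
The components of the quantum products $E\circ\partial_t$, $E\circ\partial_x$, $E\circ\partial_\sigma$ are the rows of
\[
U=\begin{pmatrix}0&3&-1\\2B&\varphi''&3\\3R&2B&0\end{pmatrix},\qquad
\chi(\lambda)=\det(\lambda-U)=(\lambda-\ell)(\lambda^2+3R)+(3\lambda-2B)^2 .
\]
This matrix is self-adjoint for the form $\langle P,P\rangle=P_x^2+2P_tP_\sigma$ on covectors.

We also use the following facts from \cite{TW,Zi}. The function $\varphi$ is holomorphic in $\sqrt{x_0-x}$ near $x_0$. It extends holomorphically across the other points of the line $\Re x=x_0$ modulo $2\pi i$. Finally $(N_{0,d}/(3d)!)^{1/d}$ tends to $e^{-x_0}$.

\begin{lemma}\label{lem:ss}
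The eigenvalues of $U$ are distinct for $\Re x\le x_0$. For real $x\le x_0$, exactly one eigenvalue $\mu(x)$ is real. It has a real unit eigenvector $e(x)$ with $e_t,e_x>0$ for $x<x_0$. Moreover $\mu(x_0)=\ell(x_0)$ and $e(x_0)=(0,1,3)$.
\end{lemma}
\begin{proof}
The discriminant $\Delta$ of $\chi$ is equivalent to $-3^9e^{2x}$ as $x\to-\infty$. Where they are distinct, the eigenvalues $\mu_i$ of $E\circ$ are canonical coordinates, so that $E(\mu_i)=\mu_i$ and $(E\circ E)(\mu_i)=\mu_i^2$. Thus $E\Delta=6\Delta$ and $(E\circ E)\Delta=4\varphi''\Delta$. Now $\Delta$ does not depend on $t$, and $E\circ E\equiv(3\varphi''-2B)\partial_x+9\partial_\sigma$ modulo $\partial_t$. We obtain
\[
D\Delta'=(54+4\varphi'')\Delta .
\]
The series $27-D$ has positive coefficients. So $D$ has no zero in $\Re x\le x_0$ other than $x_0+2\pi i\mathbb Z$, and $1/D$ is integrable at $x_0$ since $D\sim6\gamma\sqrt{x_0-x}$. Hence $\Delta$ does not vanish, and is negative on the real axis.

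As $x\to-\infty$ one has $\mu\sim3e^{x/3}$ and $e\sim(e^{-x/3},1,e^{x/3})/\sqrt3$. The first two rows of $Ue=\mu e$ give $(\ell-\mu)e_x=(3\mu-2B)e_t$. Together with $\chi(\mu)=0$, this shows that $e_te_x=0$ forces $\mu=\ell$ and $D=0$. The values at $x_0$ are checked directly.
\end{proof}

\subsection{The vanishing period}
We extend any function $\Pi(x,\lambda)$ to the variables $(t,x,\sigma,\lambda)$ as $\Pi(x+3\log\sigma,\sigma(\lambda-t))$. With $c_{ij}^k$ the structure constants of the quantum product, consider the system
\begin{equation}\label{eq:GM}
\partial_i\partial_j\Pi=\sum_kc_{ij}^k\,\partial_k\partial_t\Pi,\qquad i,j,k\in\{t,x,\sigma\}.
\end{equation}
Differentiating $(E+\lambda\partial_\lambda)\Pi=0$, we see that the gradient $P=(-\Pi_\lambda,\Pi_x,3\Pi_x+\lambda\Pi_\lambda)$ of a solution satisfies
\begin{equation}\label{eq:fuchs}
(\lambda-U)\,\partial_\lambda P=(-P_t,0,P_\sigma).
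\end{equation}
The operator on the right is skew-adjoint. So the residue of \eqref{eq:fuchs} at $\lambda=\mu$ is nilpotent and kills $e$. Hence there is a unique solution $P$ that is holomorphic at $\mu$ with $P(\mu)=-2\pi e$, and it depends holomorphically on $U$. From now on $P$ denotes this solution, and $\Pi=-\int_\mu^\lambda P_t\,d\lambda$. The function $\Pi$ is analytic near $\{x<x_0,\ \lambda\ge\mu(x)\}$.

\begin{prop}\label{prop:period}
The function $\Pi$ solves \eqref{eq:GM} and has gradient $P$. For $x\ll0$ and $\lambda$ slightly larger than $\mu(x)$, the pair $(x,\lambda)$ is admissible and $\Pf=\Pi$.
\end{prop}
\begin{proof}
By analytic continuation it is enough to work with $x\ll0$. Consider
\[
W(\theta,\zeta)=v+e^\zeta+c^2e^{-\zeta}\qquad\text{at }s=0.
\]
By \eqref{eq:small}, the real function $W$ has a non-degenerate minimum $m\sim3e^{x/3}$, with $m'\sim e^{x/3}$ and Hessian determinant equivalent to $3e^{2x/3}$. The minimum of $r(s,\cdot)$ is attained inside $O_x$ for every $s$, and equals $m$ by \eqref{eq:toda}. For $\lambda$ slightly above $m$, the pair $(x,\lambda)$ is therefore admissible and equality holds in \eqref{eq:area}. Thus $\Pf$ is the area of $\{W\le\lambda\}$.

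For $k\ge2$, let $h_k$ be the generating series of the descendant invariants $\langle\tau_{k-2}(\pt)\pt^{3d-k}\rangle_{0,d}$, weighted by $e^{dx}/(3d-k)!$. By \cite{MR} and \cite[Section 4]{BGM}, these invariants count marked floor diagrams of genus $0$ with one special vertex, which we mark first. This vertex counts for $j\ge0$ floors and carries a factor $1/j!^2$. Exactly $k-2j$ of its edges are unmarked, and have multiplicity $w$ instead of $w^2$. Each of its other edges carries an extra factor $j$. In our notation this says that
\[
h_k=\text{constant term of }\sum_j\frac{v^{k-2j}c^{2j}}{(k-2j)!\,j!^2}=\text{constant term of }\frac{W^k}{k!}.
\]
The topological recursion relation $\partial_i\partial_jh_k=\sum_lc^l_{ij}\partial_lh_{k-1}$, where $h_1=t$, shows that
\[
\Pi_0=3\log\lambda-x-3\sum_{k\ge2}(k-1)!\,h_k\lambda^{-k}
\]
solves \eqref{eq:GM}.

For $\lambda>m$, the function $(\Pi_0+x)/3$ is the average of $\log(\lambda-W)$ over the compact torus through the minimum of $W$. By positivity of the coefficients, $|W|\le m$ on this torus, and $W=m$ only at the real point. In Morse coordinates at this point, one finds
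\[
\Pi_0=-\frac3{4\pi^2}\,\Pf\log(\lambda-m)+\text{holomorphic},
\]
with $\Pf$ holomorphic at $\lambda=m$. So $\Pf$ solves \eqref{eq:GM}, and $m$ is a singular point of \eqref{eq:fuchs}, that is $m=\mu$.

As $\Pf$ vanishes on $\lambda=\mu$, its gradient there is proportional to the differential of $\mu$. Write it as $-\kappa(x)e$. Let $C_x$ be the multiplication by $\partial_x$. By \eqref{eq:GM}, the $x$-derivative of $-\kappa e$ lies in the image of $C_x-\mu'$, which is orthogonal to $e$. So $\kappa$ is constant. As $x\to-\infty$, the value of $\Pf_x$ at $\lambda=\mu$ tends to $-2\pi/\sqrt3$, by the estimates on $m'$ and on the Hessian. Hence $\kappa=2\pi$ and $\Pf=\Pi$.
\end{proof}

\subsection{Critical values}

\begin{prop}\label{prop:crit}
Equation \eqref{eq:y} has a unique positive solution $y$ on $(-\infty,x_0)$ tending to $0$ at $x_0$. One has $y\sim2\gamma\sqrt{x_0-x}$, and $u_*\to\infty$ as $x\to-\infty$. Put $\lambda_*=\ell+y$. For every $x<x_0$, the pair $(x,\lambda_*(x))$ is admissible, $\Pf=\Pi$ near it, and at this point
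\[
\Pi=A(x),\qquad\Pi_x=-u_*(x),\qquad\Pi_\lambda=0,\qquad\Pi_{\lambda\lambda}<0.
\]
\end{prop}
\begin{proof}
Write $y=\lambda-\ell$, so that $3\lambda-2B=3y+D$. Cramer's rule in \eqref{eq:fuchs} gives
\[
\chi\,\partial_\lambda P_t=-(\lambda y+9y+3D)P_t-yP_\sigma .
\]
At $x=x_0$ we may divide by $y$. At the point $(x_0,\ell)$ we get $P_t=0$, $P_x=-2\pi$ and $\partial_\lambda P_t=6\pi/(\ell^2+3R)>0$. So for $x$ close to $x_0$, the function $\Pi_\lambda=-P_t$ has a simple zero $\lambda_*(x)$ tending to $\ell(x_0)$. It lies above $\mu(x)$, because $\Pi_\lambda=2\pi e_t>0$ at $\mu(x)$.

Put $u=-\Pi_x$ at this zero. There $P_\sigma=-3u$, and Cramer's rule gives
\[
\partial_\lambda P=\frac{3u}\chi\big(y,\,-3y-D,\,-\lambda y-9y-3D\big).
\]
In particular $\Pi_{\lambda\lambda}=-3uy/\chi$, so $y>0$ near $x_0$. Next $\lambda_*'=-\Pi_{\lambda x}/\Pi_{\lambda\lambda}=-3-D/y$, which is \eqref{eq:y}. By \eqref{eq:GM} and \eqref{eq:wdvv},
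\[
\Pi_{xx}=-\partial_\lambda\big((3\varphi'''-\varphi'')P_t+\varphi'''P_x+P_\sigma\big)=\frac{3u}\chi(\lambda^2+3R).
\]
Therefore
\[
-u'=\Pi_{xx}+\lambda_*'\Pi_{\lambda x}=\frac{3u}\chi\Big(\lambda^2+3R+\frac{(3y+D)^2}y\Big)=\frac{3u}y .
\]
As $x$ decreases, $y$ increases at a locally bounded rate. So $y$, $u$ and $\chi$ stay positive, and the simple zero continues to all $x<x_0$. Since $u\to2\pi$ and $\Pi\to0$ at $x_0$, we have $u=u_*$ and $\Pi=A$.

The distance between two positive solutions of \eqref{eq:y} increases with $x$, which proves uniqueness. From $y\ge\int_x^{x_0}\varphi'''$ we see that $D/y$ is bounded near $x_0$, whence the equivalent for $y$. Finally $y=O(|x|)$ as $x\to-\infty$, so $u_*\to\infty$.

For $x\ll0$, the pair $(x,\lambda_*)$ is admissible by Proposition \ref{prop:period}. Suppose that it is admissible for all $x<x_1$, where $x_1<x_0$. Then $\Pf=\Pi$ near these pairs, by analytic continuation. As $A(x_1)>0$ and $p$ is bounded, \eqref{eq:area} bounds $\rho_+-\rho_-$ from below as $x\to x_1$. By Lemma \ref{lem:rho}, a subsequence of $\rho_\pm$ converges to two disjoint Lipschitz curves. Between them $r\le\lambda_*(x_1)$ at $x=x_1$, by semicontinuity. By strict convexity, their mean shows that $(x_1,\lambda_*(x_1))$ is admissible. Since admissibility is open, it holds for all $x<x_0$.
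\end{proof}

\section{The genus 0 case: a lower bound}\label{sec:low}

Put
\[
L_d(u)=\frac1d\log\frac{G_d(g)(e^{u/d})}{(3d)!}.
\]
This function is even, convex and $\frac12$-Lipschitz. By Lemma \ref{lem:mono}, it can be bounded from below with diagrams of genus $0$. We first construct the path that their long chain will follow. In the next lemma, $H$ and $p$ are evaluated at $(s,\theta(s))$.

\begin{lemma}\label{lem:traj}
Let $x<x_0$. For $\lambda$ slightly less than $\lambda_*(x)$, there is a $C^1$ function $\theta$ on $[0,1]$ with graph in $\Omega$, along which $\dot p=Hb_\theta/2$. As $\lambda\to\lambda_*(x)$, the values $p(0)$ and $p(1)$ tend to $0$, and
\[
\int_0^1(H\,ds-\theta\,dp)\longrightarrow-A(x),\qquad\frac12\int_0^1Hb_x\,ds\longrightarrow u_*(x).
\]
\end{lemma}
\begin{proof}
Let $\tau=\partial_\lambda S$, so that $H\,d\tau=2d\theta+(\lambda-v)ds$. Let $\tau_+$ and $\tau_-$ be its values at $(0,\rho_+(0))$ and $(1,\rho_-(1))$. Then $\tau_+-\tau_-=\Pi_\lambda$ is positive, and tends to $0$ as $\lambda\to\lambda_*$.

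Along $\rho^\eta_\pm$, Lemma \ref{lem:rho} and the convexity of $v$ give
\[
H\dot\tau\ge\lambda-v(s,\rho^\eta_\pm)-2c(s,\rho_\pm)\ge v(s,\rho_\pm)-v(s,\rho_\pm^\eta)\ge-C\eta .
\]
The convexity of $r$ gives $H\ge\sqrt\eta/C$. So for small $\eta$ and all $s$,
\[
\tau(s,\rho_-^\eta)<\tfrac12(\tau_++\tau_-)<\tau(s,\rho^\eta_+).
\]
As $\tau_\theta>0$, the level set $\tau=\frac12(\tau_++\tau_-)$ is the graph of a function $\theta$ on $[0,1]$. It satisfies $\dot\theta=-c\cosh\frac p2$.

From $p_s=H_\theta$ and $H=2c\sinh\frac p2$ we get $\dot p=Hb_\theta/2$ along this graph. In the same way, the derivative of $\partial_xS$ along it is $Hb_x/2$. As $\lambda\to\lambda_*$, the endpoints of the graph approach $(0,\rho_+(0))$ and $(1,\rho_-(1))$, where $p=0$. So the two integrals tend to $-\Pi$ and $-\Pi_x$, and Proposition \ref{prop:crit} concludes.
\end{proof}

\begin{prop}\label{prop:low}
For any $x<x_0$, one has $\liminf L_d(u_*(x))\ge-x-A(x)/u_*(x)$.
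\end{prop}
\begin{proof}
Fix a path as in Lemma \ref{lem:traj}, and let $q=e^\hbar$ with $\hbar\to0$. We build a random chain. Take a Poisson process on $[0,1]$ of intensity $H/\hbar$. Its points are alternately the times of a floor and of an elevator, starting with a floor. Make the floor at time $s$ the root of an independent rooted diagram, whose law is the mass multiplied by $e^{k\theta(s)}/c^2$, where $k$ is the excess. This diagram has mean excess $b_\theta$ and has $b_x$ floors on average, with bounded variances. The weight entering the first floor is $\lfloor p(0)/\hbar\rfloor$, and each floor adds its excess to the weight.

By Kolmogorov's maximal inequality, the following hold with probability at least $1/3$:
\begin{itemize}
\item the weight at time $s$ is $p(s)/\hbar+O(\hbar^{-2/3})$, uniformly in $s$;
\item the total number of floors is $\frac1{2\hbar}\int Hb_x\,ds+O(\hbar^{-2/3})$;
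\item the number of points is odd and $O(1/\hbar)$, and all gaps are $O(\sqrt\hbar)$.
\end{itemize}
On this event, an elevator of the chain has $[w]=(1+o(1))H/(\hbar c)$. The density of the refined mass with respect to the probability is at least
\[
e^{\int H\,ds/\hbar}\prod_{\text{points}}\frac\hbar H\prod_{\text{floors}}c^2e^{-k\theta}\prod_{\text{elevators}}[w]^2
=\exp\frac1\hbar\Big(\int_0^1(H\,ds-\theta\,dp)+o(1)\Big),
\]
where the products run over the chain.

Close the chain with a supplying chain in $[-\kappa,0]$ and an absorbing chain in $[1,1+\kappa]$. This costs a factor $e^{-C(p(0)+p(1)+o(1))/\hbar}$, with $C=C(x,\kappa)$. We obtain floor diagrams of genus $0$ and degree $d'=u'/\hbar+O(\hbar^{-2/3})$, where $u'=\frac12\int Hb_x\,ds+p(0)+p(1)$. The three pieces are recovered from the times. Given $\eps$ and $\kappa$, take $\lambda$ close enough to $\lambda_*$. We have then shown that
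\[
\sum_{d'}(1+2\kappa)^{3d'}e^{xd'}\frac{G_{d'}(0)(e^\hbar)}{(3d'-1)!}\ge e^{-(A(x)+\eps)/\hbar}
\]
for small $\hbar$, the sum being over these values of $d'$. Given $d$, take $\hbar=u'/(d-d^{3/4})$. Then $d'<d$, and Lemma \ref{lem:mono} yields
\[
\liminf L_d(u')\ge-x-\frac{A(x)+\eps}{u'}-3\log(1+2\kappa).
\]
Let $\lambda\to\lambda_*$, so that $u'\to u_*(x)$, and then let $\eps$ and $\kappa$ tend to $0$.
\end{proof}

\section{Higher genus case: an upper bound}\label{sec:up}

We fix $g\ge0$ and $u>0$, and put
\[
L(u)=\sup_{x<x_0}\Big(-x-\frac{A(x)}u\Big).
\]

\subsection{A variational inequality}
A \emph{profile} is a non-negative function $f$ of bounded variation on $[0,1]$. A \emph{test} is a pair $(x,\theta)$, where $x<x_0$ and $\theta$ is a Lipschitz function on $[0,1]$ with graph in $O_x$. We set
\[
J(f;x,\theta)=\int_0^1\Big(2c(s,\theta(s))\sinh\frac f2+f\dot\theta\Big)ds .
\]
From now on $\Omega$, $p$ and $S$ refer to $\lambda=\lambda_*(x)$. Let $\bar p(x,s)=\sup_\theta p(s,\theta)$. This positive function is lower semicontinuous as a supremum of continuous functions on an open set. It is upper semicontinuous because $v$ and $c$ are lower semicontinuous and $\theta$ is bounded. So it is continuous.

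\begin{lemma}\label{lem:touch}
If the essential supremum of $f/\bar p(x,\cdot)$ equals $1$, then $\inf_\theta J(f;x,\theta)\le-A(x)$.
\end{lemma}
\begin{proof}
Choose successively $\eps$, $\eta$ and $\delta$ small. Let $\omega$ be a smooth even probability density supported in $[-\delta,\delta]$. Put $f_1=f\cdot1_{[\delta,1-\delta]}$ and $\tilde f=(1-\eps)f_1*\omega$. Then $\tilde f$ is smooth and vanishes at $0$ and $1$. For every $s$, it is strictly less than the maximum of $p(s,\cdot)$ on $[\rho_-^\eta,\rho_+^\eta]$. Moreover $\tilde f(s_*)\ge(1-2\eps)\bar p(x,s_*)$ for some $s_*$.

By convexity, the set where $p(s,\cdot)\ge\tilde f(s)$ in $[\rho_-^\eta,\rho_+^\eta]$ is an interval $[\theta^-(s),\theta^+(s)]$. Put
\[
\Sigma^\pm(s)=S(s,\theta^\pm)-\tilde f\,\theta^\pm .
\]
Take any $\theta_1$ inside this interval. For times near $s$, the function $\Sigma^+$ is the maximum of $S-\tilde f\theta$ over $[\theta_1,\rho^\eta_+]$, and $\Sigma^-$ is its minimum over $[\rho_-^\eta,\theta_1]$. So $\Sigma^\pm$ is Lipschitz, and we can compute its derivative almost everywhere by the envelope argument. If $\theta^\pm\ne\rho^\eta_\pm$, it is $2c\sinh\frac{\tilde f}2-\theta^\pm\tilde f'$. Otherwise it is
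\[
H+(p-\tilde f)\dot\rho^\eta_\pm-\theta^\pm\tilde f'\ \ge\ 2c\sinh\frac{\tilde f}2-\theta^\pm\tilde f'+(p-\tilde f)(c+\dot\rho^\eta_\pm).
\]
Let $\vartheta=\theta^+$ before $s_*$ and $\vartheta=\theta^-$ after $s_*$. Integrating and using \eqref{eq:err}, we obtain
\begin{align*}
\int_0^1\Big(2c(s,\vartheta)\sinh\frac{\tilde f}2-\vartheta\tilde f'\Big)ds
&\le\Sigma^-(1)-\Sigma^+(0)+\int_{\theta^-(s_*)}^{\theta^+(s_*)}(p-\tilde f)\,d\theta+o_\eta(1)\\
&\le-A(x)+O(\eps)+o_\eta(1).
\end{align*}

It remains to smooth $\vartheta$. Let $\theta=\vartheta*\omega$ on $[\delta,1-\delta]$, extended continuously by constants. For small $\delta$ its graph lies between $\rho_-^{\eta/2}$ and $\rho_+^{\eta/2}$, where $c$ is uniformly continuous. One has $(1-\eps)\int f\dot\theta=-\int\vartheta\tilde f'$, and this is bounded in terms of $x$ and of the variation of $f$. By convexity, $c(s,\theta(s))$ is at most $c(\cdot,\vartheta)*\omega+o_\delta(1)$ on $[\delta,1-\delta]$. Since $f_1*\omega\to f$ in $L^1$, the number $J(f;x,\theta)$ exceeds the left-hand side above by at most $O(\eps)+o_\delta(1)$.
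\end{proof}

\begin{lemma}\label{lem:var}
For any profile $f$ and $\eps>0$, there is a test such that $J(f;x,\theta)-xu<uL(u)+\eps$.
\end{lemma}
\begin{proof}
Since $L(u)\ge-x_0$, the statement is clear if $f=0$ almost everywhere. Otherwise let $1/t(x)$ be the essential supremum of $f/\bar p(x,\cdot)$. The function $t$ is continuous. It tends to $\infty$ as $x\to-\infty$, by \eqref{eq:small} and because $\lambda_*>9$. If $t(x)=1$ for some $x$, apply Lemma \ref{lem:touch}. If not, then $t(x)>1$ for all $x$. By convexity of $\sinh$ we have $J(f;x,\theta)\le J(tf;x,\theta)/t$, which is negative for a suitable $\theta$ by Lemma \ref{lem:touch}. Take $x$ close to $x_0$.
\end{proof}

\subsection{Skeleta}

\begin{prop}\label{prop:up}
One has $\limsup L_d(u)\le L(u)$.
\end{prop}
\begin{proof}
Let $\hbar=u/d$ and $q=e^\hbar$.

\medskip\noindent{\bf Step 1.} We isolate the elevators that feel the refinement. Given a diagram of degree $d$ and genus $g$, let $\Gamma_m$ be the graph formed by the elevators of weight at least $m$. Summed over $m\ge1$, its number of edges is $\sum w_e$. Its number of vertices sums to at most the total incoming weight at all floors, which is $\sum w_e+d$. Hence the numbers of components of the graphs $\Gamma_m$, $1\le m\le d$, add up to at most $(g+1)d$.

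Let the \emph{skeleton} $K$ be the union of the components of $\Gamma_{\sqrt d}$ that contain a cycle or an elevator of weight at least $d^{3/4}$. A component of the second kind contains a component of $\Gamma_m$ for each $m\in[\sqrt d,d^{3/4}]$. So $K$ has $O(d^{1/4})$ components. Outside $K$ we have $[w]^2\le w^2e^{\hbar^2w^2/12}=w^2e^{O(d^{-1/2})}$. We may thus use unrefined multiplicities there, at the total cost of a factor $e^{o(d)}$. In particular the diagrams with $K=\emptyset$ contribute at most $(3d)!\,e^{-x_0d+o(d)}$, and we discard them.

\medskip\noindent{\bf Step 2.} Contract the components of $\Gamma_{\sqrt d}$. We see that by cutting $O(d^{1/4})$ elevators of weight less than $\sqrt d$, we can ensure that all cycles lie in $K$, and that each piece contains exactly one component of $K$. When an elevator of weight $w$ is cut, add $w$ sources at its upper end and mark them first. Join its lower end to $w$ new floors by elevators of weight $1$, and mark these last.

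We get a possibly disconnected marked diagram of degree $d'=d+O(d^{3/4})$. The operation is at most $e^{o(d)}$-to-one. It changes the multiplicity, and the factorial of the number of marks, by factors $e^{o(d)}$. So it is enough to bound the refined mass of the resulting timed diagrams, divided by $e^{xd'}$, a quantity that does not depend on $x$.

Such a diagram consists of $K$ and of one rooted diagram at each floor $j$ of $K$, say of excess $k_j$ and time $s_j$. One has $\sum|k_j|\le2d'$. The total weight of the elevators of $K$ that span the time $s$ is $F(s)=\sum_{s_j\le s}k_j$. So $f=\hbar F$ is a profile, bounded by $2u$ and of variation at most $5u$.

\medskip\noindent{\bf Step 3.} Fix a test $(x,\theta)$ and $\eta>0$, and write $c(s)=c(s,\theta(s))$. Define the \emph{reduced mass} by multiplying the refined mass by $e^{k_j\theta(s_j)}$ for each floor of $K$, and by $\exp(-(1+\eta)[w]\int_s^{s'}c)$ for each elevator of $K$ of weight $w$ joining floors of times $s<s'$. We claim that the total reduced mass is at most $e^{o(d)}$.

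A leaf of $K$ has $|k_j|\ge\sqrt d$, so there are $O(\sqrt d)$ leaves. Hence $K$ is a subdivision of a graph with $O(\sqrt d)$ edges. There are $e^{o(d)}$ choices for this graph, together with the weight and orientation of the first elevator along each edge. Each vertex of this graph contributes at most $\max c^2$.

Now run along one edge. Suppose given the time $s$ of a floor, and the weight $w\ge\sqrt d$ and orientation of the next elevator. Integrate over the time of this elevator, the time $s'$ of the next floor, and the rooted diagram at that floor, which in turn determines the following elevator. This gives at most
\[
\int[w]^2\,|s'-s|\,c(s')^2\exp\Big(-(1+\eta)[w]\,\Big|\int_s^{s'}c\,\Big|\Big)ds'\le\frac{1+o(1)}{(1+\eta)^2},
\]
where $s'$ ranges over one side of $s$. The estimate is uniform, since $c$ is continuous and positive. The sum over the number of floors on the edge is therefore bounded, and the last elevator contributes $O(d^2)$. This proves the claim.

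\medskip\noindent{\bf Step 4.} We have $\sum k_j\theta(s_j)=-\int F\dot\theta$. Since $[w]+[w']\le[w+w']$, the sum of $[w]$ over the elevators of $K$ spanning the time $s$ is at most $[F(s)]\le\frac2\hbar\sinh\frac{f(s)}2$. So the ratio of the refined mass to the reduced mass is at most $\exp\frac1\hbar(J(f;x,\theta)+O(\eta))$.

The profiles of Step 2 lie in a compact subset of $L^1$, on which $J(\cdot\,;x,\theta)$ is continuous. By Lemma \ref{lem:var}, this set is covered by finitely many open sets, on each of which one test satisfies $J-xu<uL(u)+\eps$. Apply Step 3 to each of these tests, with $\eta$ small. As $e^{-xd'}=e^{-xu/\hbar+o(d)}$, we obtain $\limsup L_d(u)\le L(u)+2\eps/u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The derivative of $-x-A(x)/u$ is $u_*(x)/u-1$. So $L(u)=-x_0$ for $0<u\le2\pi$, and for $u>2\pi$ the supremum is attained where $u_*(x)=u$. By Lemma \ref{lem:mono}, one has $\liminf L_d(u)\ge\liminf L_d(0)\ge-x_0$. With Propositions \ref{prop:low} and \ref{prop:up}, this shows that $L_d(u)\to L(u)$ for $u>0$ and $L_d(0)\to-x_0$. Thus $\Lambda=L+x_0$.

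At $u=u_*(x)$ one has $\Lambda'=A/u^2$ and $dA/du=y/3$, so $\Lambda$ is $C^2$. As $x\to x_0$, Proposition \ref{prop:crit} gives $u_*-2\pi\sim\frac{6\pi}\gamma\sqrt{x_0-x}$ and $A\sim2\pi(x_0-x)$. The equivalent for $\Lambda$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
The function $\Lambda$ is convex, and it is analytic and not affine on $(2\pi,\infty)$. So $\Lambda'=A/u^2$ increases strictly there, starting from $0$, and $\Lambda'\le\frac12$.

Fix $j\ge1$. Consider a chain of $m$ floors with $j+1$ sources each, followed by the absorbing chain of weight $mj$. It has degree $d=m(j+1)$ and mass at least $e^{-C_jd}$ at $x=0$. Since $[w]\ge we^{\hbar(w-1)/2}/(1+\hbar w)$, we get
\[
\Lambda(u)\ge\Big(\frac j{j+1}\Big)^2\frac u2-2\log(1+u)-C'_j .
\]
Hence $\Lambda'\to\frac12$ as $u\to\infty$. This proves the first assertion, and $I$ is the Legendre transform of $\Lambda$.

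Since $\Lambda$ is finite and differentiable, the Gärtner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies. It gives $\sum_{k'\ge|k|}G_d(g)_{k'}=N_{g,d}e^{-dI(\xi)+o(d)}$. By Lemma \ref{lem:mono}, this sum lies between $G_d(g)_k$ and $d^2G_d(g)_k$.
\end{proof}

\section{Coefficients of small degree}\label{sec:bulk}

In this section $\lambda_h$ and $\psi$ denote the usual tautological classes. Let $N^h_{g,d}$ be the Gromov--Witten invariant of $\CP^2$ of genus $g+h$ and degree $d$, with $3d-1+g$ point insertions and the class $\lambda_h$. Building on \cite{Bou}, Ding and Hu \cite{DH} proved that
\begin{equation}\label{eq:DH}
\sum_{h\ge0}N_{g,d}^h\,\hbar^{2h}=G_d(g)(e^\hbar)\Big(\frac{\sinh(\hbar/2)}{\hbar/2}\Big)^{3d-2+2g}.
\end{equation}
The case $g=0$ is in \cite{AB}. With $m=3g+2h$ and $\alpha=\frac{5g+1}2+2h$, put
\[
K_{g,h}=\frac{\langle\lambda_h\tau_0^3\tau_2^m\rangle_{g+h}}{2^m\,m!\,\Gamma(\alpha)},
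\]
where the bracket is a Hodge integral over $\overline{\mathcal M}_{g+h,m+3}$.

\begin{lemma}\label{lem:hodge}
For fixed $g$ and $h$, one has
\[
\frac{N^h_{g,d}}{(3d-1+g)!}=\big(\gamma^{1-g}K_{g,h}+o(1)\big)\,e^{-dx_0}d^{\alpha-4}.
\]
\end{lemma}
\begin{proof}
Let $f_1,f_2,f_3$ be an orthonormal eigenbasis of $E\circ$, with $f_1$ dual to $e$, and let $\Psi_i=\langle\partial_t,f_i\rangle$. Put $w=\sqrt{x_0-x}$. By Lemma \ref{lem:ss}, these data are holomorphic in $w$ near $0$, and locally holomorphic in $x$ at the other points of $\Re x\le x_0$. Computing the determinant of $(\partial_t,E,E\circ E)$ in two bases shows that $\Psi_1\Psi_2\Psi_3\sqrt\Delta$ is a non-zero constant multiple of $D$. So the only zero of the $\Psi_i$, modulo $2\pi i$, is a simple zero of $\Psi_1=e_t$ at $w=0$. There $\langle\partial_x,f_1\rangle=1$.

The $n$th derivative of $\sum_dN^h_{g,d}e^{dx}/(3d-1+g)!$ is, up to a constant, the integral of $\lambda_h$ against the Gromov--Witten class on $\overline{\mathcal M}_{g+h,n}$ with $n$ insertions $\partial_x$. We use the Givental--Teleman formula \cite{Te}, in the form given in \cite{PPZ}. It expresses this class as a finite sum over stable graphs. A vertex $j$ has genus $g_j$, valence $n_j$, a color $i\in\{1,2,3\}$ and $m_j$ extra points, and carries the factor $\Psi_i^{2-2g_j-n_j-m_j}/m_j!$. The remaining factors are series in $\psi$-classes, whose coefficients are holomorphic in $U$ as long as its eigenvalues are distinct. A leg contributes $\langle\partial_x,f_i\rangle+O(\psi)$, and an extra point contributes $T_i\psi^2+O(\psi^3)$. In particular our series continues holomorphically across $\Re x=x_0$ away from $x_0+2\pi i\mathbb Z$, and is meromorphic in $w$.

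The class $\lambda_h$ splits into classes $\lambda_{h_j}$ with $h_j\le g_j$, and dimension forces $m_j\le3g_j-3+n_j-h_j$. So a vertex of color $1$ creates a pole in $w$ of order at most $5g_j-5+2n_j-h_j$. This number is positive for every stable vertex. Its sum over all vertices is $5g+4h-5+2n$ minus the number of edges. Hence only the graph with one vertex, of color $1$, contributes to the leading pole.

For $g=h=0$ and $n=3,4$, this gives $\varphi'''\sim1/\Psi_1$ and $\varphi''''\sim T_1/\Psi_1^3$. Thus $\Psi_1\sim w/\gamma$, and $T_1=1/(2\gamma^2)$ at $w=0$. For general $g,h$ and $n=3$, the leading term is then
\[
\Big(\frac\gamma w\Big)^{2\alpha}\frac{\langle\lambda_h\tau_0^3\tau_2^m\rangle_{g+h}}{(2\gamma^2)^m\,m!}=\gamma^{1-g}K_{g,h}\Gamma(\alpha)(x_0-x)^{-\alpha}.
\]
We conclude by the transfer theorem \cite[Chapter VI]{FS}.
\end{proof}

\begin{lemma}\label{lem:ilw}
One has $\sum_hK_{g,h}u^{2h}=\frac{u/2}{\sin(u/2)}Z_g(1;u)$.
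\end{lemma}
\begin{proof}
Let $\mathcal F(t_0,t_1,\dots)$ be the generating series of linear Hodge integrals, where $\lambda_h$ in genus $g+h$ has weight $\nu^gu^{2h}$. Write $\partial=\partial_{t_0}$ and $V=\frac{\sin(u\partial/2)}{u\partial/2}\partial^2\mathcal F$. Buryak \cite[Theorem 1.1]{Bur} proved that
\[
\partial_{t_1}V=V\partial V+\nu Q_u(\partial)\partial V .
\]
Set $t_0=t$, $t_2=\frac12$, and all other times to $0$. The string equation becomes $\partial V=1+\frac12\partial_{t_1}V$. By the string and dilaton equations, the coefficient of $\nu^gu^{2h}$ in $\partial^3\mathcal F$ is $K_{g,h}\Gamma(\alpha)(1-t)^{-\alpha}$.

Write $V=\sum\nu^gV_g$. For $(g,h)\ne(0,0)$, the coefficient of $u^{2h}$ in $V_g$ is likewise a multiple of $(1-t)^{1-\alpha}$. So no constant appears when we integrate in $t$, and
\[
V-\tfrac14V^2=t+\tfrac\nu2Q_u(\partial)V .
\]
This gives $V_0=2-2\sqrt{1-t}$ and
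\[
\sqrt{1-t}\;V_g=\tfrac12Q_u(\partial)V_{g-1}+\tfrac14\sum_{i=1}^{g-1}V_iV_{g-i}.
\]
The inverse Laplace transform $(1-t)^{-a}\mapsto s^{a-1}/\Gamma(a)$ turns $\partial$ into multiplication by $s$, and products into convolutions. It therefore sends $V_g$ to $Z_g$, by \eqref{eq:Z}. Evaluate at $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
By \eqref{eq:Z}, one has $K_{g,0}=Z_g(1;0)>0$. Put $\hbar=u/d$ in \eqref{eq:DH}. The last factor tends to $1$ coefficientwise. Lemmas \ref{lem:hodge} and \ref{lem:ilw} then show that $G_d(g)(e^{u/d})/N_{g,d}$ tends to $M_g(u)$ as a formal series in $u$. In other words, all moments converge.

The function $M_g$ is holomorphic in the strip $|\Re u|<2\pi$, so these moments determine a unique limit measure. For imaginary $u$ one has $0<Q_u\le Q_0$, hence $|M_g(u)|\le\frac{|u|/2}{\sinh(|u|/2)}$. The limit measure thus has a continuous density. Finally, let $k/d\to z>0$. By Lemma \ref{lem:mono}, the coefficient $G_d(g)_k$ lies between the averages of the $\lfloor\eps d\rfloor$ coefficients on its left and on its right. Letting $d\to\infty$ and then $\eps\to0$ gives the last assertion.
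\end{proof}

\end{document}
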